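\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Bilinear embedding theorem]{The best constant in the\\ bilinear embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Nazarov, Treil and Volberg, a positive dyadic operator is bounded from $L^2(\sigma)$ to $L^2(\omega)$ if and only if its direct and dual testing constants $L$ and $L_*$ are finite. We prove that the norm is at most $2(L^2+L_*^2)^{1/2}$, and that this bound is optimal for every pair $(L,L_*)$. The estimate holds for arbitrary measures and arbitrary trees of sets. It is obtained from a Bellman function which is the Legendre transform of the minimum of two explicit quadratic forms.
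\end{abstract}

\maketitle

\section{Introduction}

The question studied in this paper is how accurately testing conditions determine the two-weight norm of a positive dyadic operator. We first recall the objects involved. Given nonnegative numbers $\lambda_Q$ indexed by the dyadic cubes of $\R^d$, and a measure $\sigma$, put
\begin{equation}\label{defT}
T(f\sigma)=\sum_Q\lambda_Q\left(\int_Q f\dd\sigma\right)\chi_Q .
\end{equation}
The choice $\lambda_Q=|Q|^{\alpha/d-1}$ gives the dyadic model of the Riesz potential (see \cite{SW}). Taking $\lambda_Q=|Q|^{-1}$ on a sparse family of cubes, and $\lambda_Q=0$ elsewhere, we get the operators which control Calder\'on--Zygmund singular integrals (see \cite{Le}). For this reason, many weighted estimates reduce to bounds for \eqref{defT}.

Sawyer \cite{Sa} discovered that the two-weight boundedness of fractional and Poisson integrals can be decided by testing the operator and its adjoint on characteristic functions of cubes. For the operators \eqref{defT} on $L^2$, the corresponding statement is the \emph{bilinear embedding theorem} of Nazarov, Treil and Volberg \cite{NTV}, a central step in their two-weight theory of Haar multipliers. The geometry of cubes plays no role in it, and we will use the following general framework.

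\begin{dfn}
Let $\sigma$ and $\omega$ be measures on a measurable space $X$. A countable family $\calT$ of measurable subsets of $X$ is called a tree if

(i) any two elements of $\calT$ are either disjoint or nested;

(ii) $\sigma(Q)<\infty$ and $\omega(Q)<\infty$ for all $Q\in\calT$.
\end{dfn}

Fix a tree $\calT$ and nonnegative numbers $(\lambda_Q)_{Q\in\calT}$, and define $T$ by \eqref{defT}, with the sum extended over $\calT$. We write $\|T\|$ for the norm of the map $f\mapsto T(f\sigma)$ from $L^2(\sigma)$ to $L^2(\omega)$. Equivalently, $\|T\|$ is the least constant such that
\begin{equation}\label{bilinear}
\sum_{Q\in\calT}\lambda_Q\int_Q f\dd\sigma\int_Q g\dd\omega\leq \|T\|\,\|f\|_{L^2(\sigma)}\|g\|_{L^2(\omega)}
\end{equation}
for all nonnegative $f$ and $g$. For $Q\in\calT$, consider the functions
$$T_Q\sigma=\sum_{R\in\calT,\,R\subseteq Q}\lambda_R\,\sigma(R)\chi_R,\qquad T_Q\omega=\sum_{R\in\calT,\,R\subseteq Q}\lambda_R\,\omega(R)\chi_R.$$
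The bilinear embedding theorem says that $\|T\|<\infty$ if and only if there are finite constants $L$ and $L_*$ such that for all $Q\in\calT$,
\begin{equation}\label{local}
\int_Q (T_Q\sigma)^2\dd\omega\leq L^2\sigma(Q),\qquad \int_Q (T_Q\omega)^2\dd\sigma\leq L_*^2\,\omega(Q).
\end{equation}
One can also use the global testing conditions
\begin{equation}\label{global}
\int_X \big(T(\chi_Q\sigma)\big)^2\dd\omega\leq L^2\sigma(Q),\qquad \int_X \big(T(\chi_Q\omega)\big)^2\dd\sigma\leq L_*^2\,\omega(Q).
\end{equation}
These imply \eqref{local}, and they obviously hold with $L=L_*=\|T\|$.

The theorem has been reproved and extended many times. Lacey, Sawyer and Uriarte-Tuero \cite{LSU} established its $L^p\to L^q$ version for $p\leq q$, and short proofs were found by Treil \cite{Tr} and Hyt\"onen \cite{Hy}. See \cite{HHL} for the full range of exponents, and \cite{GL,TT} for filtered measure spaces. In the $L^2$ setting these works give estimates of the form $\|T\|\leq C(L+L_*)$; for instance, the argument of \cite{Tr} yields $C=16+4\sqrt2$. The optimal constant is known for the Carleson embedding theorem, which involves a single measure and a single condition: it equals $4$ (see \cite{Me,NTV2}). As far as we know, the optimal form of the bilinear theorem has remained unknown. We determine it for all values of the testing constants.

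\begin{theorem}\label{mainthm}
Let $L,\,L_*>0$. If $\sigma$, $\omega$ and $(\lambda_Q)_{Q\in\calT}$ satisfy \eqref{local}, then
\begin{equation}\label{mainin}
\|T\|\leq 2\sqrt{L^2+L_*^2}.
\end{equation}
The bound is sharp for each pair $(L,L_*)$, even for the dyadic subintervals of $[0,1)$ and under the global conditions. That is, for any $c<2\sqrt{L^2+L_*^2}$ there are measures $\sigma$, $\omega$ on $[0,1)$ with positive integrable densities, and nonnegative coefficients $\lambda_Q$, such that \eqref{global} holds for all dyadic $Q\subseteq[0,1)$ and $\|T\|>c$.
\end{theorem}

Let us make three comments. First, the best constant in the inequality $\|T\|\leq C\max\{L,L_*\}$ is $2\sqrt2$, and the best constant in $\|T\|\leq C(L+L_*)$ is $2$. These values are the same for \eqref{local}, for \eqref{global}, and hence for Sawyer's intermediate form of the conditions, in which the integrals in \eqref{global} are restricted to $Q$.

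Second, the theorem contains the sharp Carleson embedding. Suppose that $\sigma=\omega$ and $\lambda_Q=c_Q/\sigma(Q)^2$, where $\sum_{R\subseteq Q}c_R\leq\sigma(Q)$ for all $Q$. Then
$$\int_Q(T_Q\sigma)^2\dd\sigma\leq 2\sum_{R\subseteq Q}\frac{c_R}{\sigma(R)}\sum_{R'\subseteq R}c_{R'}\leq 2\sigma(Q),$$
so \eqref{mainin} gives $\|T\|\leq 4$.

Third, the estimate extends to positive operators on arbitrary filtered probability spaces (see Remark \ref{filtered}). On the other hand, our argument is specific to $L^2$, and we do not identify the best constants for other exponents.

The proof uses the Bellman function method (cf.\ \cite{Bu,NTV,NTV2}). The quantities which we follow along the tree come from \cite{NTV}, as does the idea of defining a Bellman function by an extremum over auxiliary parameters. We split the induction step into two parts, one which joins disjoint subtrees and one which inserts the coefficient at the root, as Ba\~nuelos and Os\k{e}kowski \cite{BO} did in their sharp testing theorem for fractional maximal operators. The main difficulty is that the two testing conditions interact. The earlier proofs divide the sum in \eqref{bilinear} into two pieces and apply one condition to each, while we need a function which uses both conditions at once. There is a natural one-parameter family of quadratic forms adapted to the extremal examples. None of its members satisfies the required differential inequality, but the minimum of two suitably chosen members does.

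Section 2 contains the construction of the special function and the proof of its properties. In Section 3 we deduce \eqref{mainin} and present the examples which show that it cannot be improved.

\section{Two quadratic forms and a special function}

Throughout this section, $a$ and $b$ are fixed positive numbers with $a+b=1$; in particular, $ab\leq 1/4$. Points of $[0,\infty)^5$ will be written as $z=(s,w,u,v,k)$. Introduce the domain
$$\calD=\big\{z\in[0,\infty)^5\,:\,u\leq s,\ v\leq w,\ k^2\leq 8sw\big\}.$$
For $z\in[0,\infty)^5$ and $t\geq0$, let
\begin{equation}\label{flow}
z^t=\big(s,\ w,\ u+2bs(tk+2t^2sw),\ v+2aw(tk+2t^2sw),\ k+4tsw\big).
\end{equation}
The curve $t\mapsto z^t$ is the trajectory, starting at $z$, of the vector field
$$V(z)=(0,\,0,\,2bsk,\,2awk,\,4sw).$$
Along this curve the first two coordinates are constant and the other three are nondecreasing. Hence, if $z^\lambda\in\calD$, then $z^t\in\calD$ for all $t\in[0,\lambda]$.

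Next, for $\gamma>0$ and $x,\,y\geq0$, define
\begin{equation}\label{defG}
G_\gamma(x,y,z)=ax^2\big(s+(1-\gamma b)u\big)+by^2\big(w+(1-\gamma a)v\big)+\gamma ab\,xyk.
\end{equation}
This expression is quadratic in $(x,y)$ and linear in $z$. It can be rewritten as
$$G_\gamma(x,y,z)=ax^2(s+u)+by^2(w+v)+\gamma ab\,D(x,y,z),$$
where
$$D(x,y,z)=xyk-x^2u-y^2v.$$
We will use two values of the parameter:
$$\gamma_1=\frac{2}{1+\sqrt{1-ab}}>1,\qquad \gamma_2=1-ab\in[3/4,1).$$
The first of them satisfies
\begin{equation}\label{root}
ab\gamma_1^2=4(\gamma_1-1).
\end{equation}
Since $\sqrt{1-ab}>\sqrt{1-a}=\sqrt b>b$, we have $\gamma_1b<1$, and similarly $\gamma_1a<1$. Thus
\begin{equation}\label{positive}
1-\gamma a>0\quad\mbox{and}\quad 1-\gamma b>0\qquad\mbox{for }\gamma\in\{\gamma_1,\gamma_2\}.
\end{equation}
Put $G=\min\{G_{\gamma_1},G_{\gamma_2}\}$. Because $\gamma_1>\gamma_2$, we have $G=G_{\gamma_1}$ where $D\leq0$, and $G=G_{\gamma_2}$ where $D>0$. The special function $\calB:[0,\infty)^7\to[0,\infty]$ is given by
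\begin{equation}\label{defB}
\calB(\xi,\eta,z)=\sup_{x,\,y\geq0}\big\{2x\xi+2y\eta-G(x,y,z)\big\}.
\end{equation}
The next statement collects everything we need to know about it. We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.

\begin{theorem}\label{PropB}
The function $\calB$ has the following properties.

\smallskip

1$^\circ$ We have $\displaystyle 0\leq\calB(\xi,\eta,z)\leq\frac{\xi^2}{as}+\frac{\eta^2}{bw}$.

\smallskip

2$^\circ$ For any $\zeta_0,\,\zeta_1,\,\ldots,\,\zeta_m\in[0,\infty)^7$, we have $\calB\left(\sum_{i}\zeta_i\right)\leq\sum_{i}\calB(\zeta_i)$.

\smallskip

3$^\circ$ If $s,\,w>0$, $\lambda\geq0$ and $z^\lambda\in\calD$, then
$$\calB(\xi,\eta,z^\lambda)+2\lambda\xi\eta\leq\calB(\xi,\eta,z).$$
\end{theorem}

The first two properties are immediate. The lower bound in 1$^\circ$ follows by taking $x=y=0$. The upper bound follows from the inequality
\begin{equation}\label{coercive}
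G(x,y,z)\geq ax^2s+by^2w,
\end{equation}
which is a consequence of \eqref{positive}. Property 2$^\circ$ holds because $\calB$ is a supremum of linear functions of $(\xi,\eta,z)$.

To handle 3$^\circ$, we introduce the quantity
\begin{equation}\label{defDelta}
\begin{split}
\Delta_\gamma(x,y,z)={}&(1-\gamma b)x^2sk+(1-\gamma a)y^2wk+2\gamma xysw\\
&-\Big[x\big(s+(1-\gamma b)u\big)+\frac{\gamma b}{2}yk\Big]\Big[y\big(w+(1-\gamma a)v\big)+\frac{\gamma a}{2}xk\Big].
\end{split}
\end{equation}
The two square brackets are equal to $\partial_xG_\gamma/(2a)$ and $\partial_yG_\gamma/(2b)$. Differentiating \eqref{defG} in the direction of $V$, we therefore obtain
\begin{equation}\label{HJ}
V\cdot\nabla_zG_\gamma-\frac12\,\partial_xG_\gamma\,\partial_yG_\gamma=2ab\,\Delta_\gamma.
\end{equation}
We will also need the value of $\Delta_\gamma$ for $u=s$ and $v=w$. Set $\rho=ab\gamma^2/4$. Expanding the product in \eqref{defDelta} and using $a+b=1$, we get
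\begin{equation}\label{full}
\begin{split}
\Delta_\gamma\big(x,y,(s,w,s,w,k)\big)={}&(1-\gamma+2\rho)\,k(x^2s+y^2w)\\
&+4(\gamma-1-\rho)\,xysw-\rho\,xyk^2.
\end{split}
\end{equation}
The next two lemmas show that $\Delta_{\gamma_1}$ and $\Delta_{\gamma_2}$ are nonnegative in the regions where the corresponding forms are used.

\begin{lemma}\label{first}
If $z\in\calD$, $x,\,y\geq0$ and $D(x,y,z)\leq0$, then $\Delta_{\gamma_1}(x,y,z)\geq0$.
\end{lemma}

\begin{proof}
By \eqref{positive}, both brackets in \eqref{defDelta} are nonnegative, and they do not decrease when $u$ is replaced by $s$ and $v$ by $w$. Hence $\Delta_{\gamma_1}(x,y,z)$ is at least the right-hand side of \eqref{full}. By \eqref{root} we have $\rho=\gamma_1-1$, and so
\begin{align*}
\Delta_{\gamma_1}(x,y,z)&\geq\rho k\,(x^2s+y^2w-xyk)\\
&\geq\rho k\,(x^2u+y^2v-xyk)=-\rho k\,D(x,y,z)\geq0.\qedhere
\end{align*}
\end{proof}

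\begin{lemma}\label{second}
If $z\in\calD$, $x,\,y\geq0$ and $D(x,y,z)>0$, then $\Delta_{\gamma_2}(x,y,z)\geq0$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_2$ and $\delta=1-\gamma=ab$, and note that $\rho\leq\delta/4$. The assumption $D>0$ forces $x,\,y>0$. The point $\tilde z=(x^2s,y^2w,x^2u,y^2v,xyk)$ belongs to $\calD$, and
$$D(1,1,\tilde z)=D(x,y,z),\qquad \Delta_\gamma(1,1,\tilde z)=xy\,\Delta_\gamma(x,y,z).$$
Thus we may assume that $x=y=1$. Then $k>S$, where $S=u+v$.

The expression \eqref{defDelta} is affine in each of the variables $s$ and $w$ separately. Expanding it around $s=u$, $w=v$, we find that
\begin{equation}\label{expansion}
\Delta_\gamma=\Delta^0+c_1(s-u)+c_2(w-v)+(2\gamma-1)(s-u)(w-v),
\end{equation}
where $\Delta^0$ is the value of $\Delta_\gamma$ at $s=u$, $w=v$, and
\begin{align*}
c_1&=\Big(\delta+\frac{\gamma a}{2}\Big)(k-v)+\Big(\frac{3\gamma a}{2}-\delta\Big)v,\\
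c_2&=\Big(\delta+\frac{\gamma b}{2}\Big)(k-u)+\Big(\frac{3\gamma b}{2}-\delta\Big)u.
\end{align*}
Since $\gamma\geq3/4$, the last term in \eqref{expansion} is nonnegative. For the same reason $3\gamma a/2\geq a\geq\delta$ and $3\gamma b/2\geq b\geq\delta$, which gives
$$c_1\geq\delta(k-S),\qquad c_2\geq\delta(k-S).$$
Furthermore, by \eqref{full} and the inequality $4uv\leq S^2$,
\begin{align*}
\Delta^0&=(\delta+2\rho)kS-4(\delta+\rho)uv-\rho k^2\\
&\geq\delta S(k-S)-\rho(k-S)^2.
\end{align*}
Inserting these bounds into \eqref{expansion}, we obtain
$$\Delta_\gamma\geq(k-S)\big(\delta(s+w)-\rho(k-S)\big)\geq\delta(k-S)\Big(s+w-\frac k4\Big).$$
The right-hand side is nonnegative, because $k\leq\sqrt{8sw}\leq\sqrt2\,(s+w)$.
\end{proof}

\begin{proof}[Proof of 3$^\circ$]
Let $\varphi(t)=\calB(\xi,\eta,z^t)$ for $t\in[0,\lambda]$. By \eqref{coercive} and the assumption $s,\,w>0$, the expression under the supremum in \eqref{defB} is negative outside a compact set of pairs $(x,y)$, and this set can be chosen independently of $t$. Consequently, the supremum is attained and $\varphi$ is a Lipschitz function. It suffices to show that $\varphi'(t)\leq-2\xi\eta$ at each point $t\in(0,\lambda)$ where the derivative exists.

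Fix such a $t$, and let $(x,y)$ be a maximizer in the definition of $\calB(\xi,\eta,z^t)$. Put $\gamma=\gamma_1$ if $D(x,y,z^t)\leq0$, and $\gamma=\gamma_2$ otherwise, so that $G(x,y,z^t)=G_\gamma(x,y,z^t)$. For all $\tau\in[0,\lambda]$ and $x',\,y'\geq0$ we have
\begin{equation}\label{touch}
2x'\xi+2y'\eta-G_\gamma(x',y',z^\tau)\leq\varphi(\tau),
\end{equation}
with equality for $(x',y',\tau)=(x,y,t)$. Varying $\tau$ in \eqref{touch}, we get
$$\varphi'(t)=-V(z^t)\cdot\nabla_zG_\gamma(x,y,z^t).$$
Increasing $x'$ or $y'$ instead, we get
$$0\leq2\xi\leq\partial_xG_\gamma(x,y,z^t),\qquad 0\leq2\eta\leq\partial_yG_\gamma(x,y,z^t).$$
Since $z^t\in\calD$, Lemmas \ref{first} and \ref{second} give $\Delta_\gamma(x,y,z^t)\geq0$. Therefore, by \eqref{HJ},
$$-\varphi'(t)\geq\frac12\,\partial_xG_\gamma(x,y,z^t)\,\partial_yG_\gamma(x,y,z^t)\geq2\xi\eta.\qedhere$$
\end{proof}

\begin{remark}
Let us explain why two forms are needed. At the point $x=y=s=w=u=v=1$, $k=2+h$, formula \eqref{full} gives
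$$\Delta_\gamma=2(1-\gamma)h-\rho h^2.$$
Whatever $\gamma>0$ is, this is negative for some $h$ arbitrarily close to $0$. One needs $\gamma>1$ for $h<0$ and $\gamma<1$ for $h>0$. At this point $D=h$, so taking the minimum of the two forms makes the right choice on both sides.
\end{remark}

\section{Proof of Theorem \ref{mainthm}}

\subsection{Proof of \eqref{mainin}}
Multiplying all the coefficients $\lambda_Q$ by a positive constant, we may assume that $L^2+L_*^2=1/4$. We will apply Theorem \ref{PropB} with
$$a=4L^2,\qquad b=4L_*^2.$$
Our goal is to show that for all nonnegative $f\in L^2(\sigma)$ and $g\in L^2(\omega)$,
\begin{equation}\label{wewant}
2\sum_{Q\in\calT}\lambda_Q\int_Qf\dd\sigma\int_Qg\dd\omega\leq\int_Xf^2\dd\sigma+\int_Xg^2\dd\omega.
\end{equation}
For $f$ and $g$ of norm one, this gives $\|T\|\leq1$, which is \eqref{mainin}.

The conditions \eqref{local} remain valid when $\calT$ is replaced by a subfamily. Hence, by monotone convergence, we may assume that $\calT$ is finite. We may also discard all $Q$ with $\sigma(Q)\omega(Q)=0$, as they contribute nothing to \eqref{wewant}.

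For $Q\in\calT$, set $\xi_Q=\int_Qf\dd\sigma$, $\eta_Q=\int_Qg\dd\omega$ and
$$M_Q=\int_Q(T_Q\sigma)^2\dd\omega,\qquad N_Q=\int_Q(T_Q\omega)^2\dd\sigma,$$
$$K_Q=\sum_{R\subseteq Q}\lambda_R\,\sigma(R)\omega(R)=\int_QT_Q\sigma\dd\omega=\int_QT_Q\omega\dd\sigma.$$
With $Q$ we associate the point
\begin{equation}\label{state}
z_Q=(s,w,u,v,k)=\left(\frac{\sigma(Q)}{a},\ \frac{\omega(Q)}{b},\ \frac{4M_Q}{a^2},\ \frac{4N_Q}{b^2},\ \frac{4K_Q}{ab}\right).
\end{equation}
The testing conditions \eqref{local} say exactly that $u\leq s$ and $v\leq w$. By the Cauchy--Schwarz inequality, $K_Q^2\leq M_Q\,\omega(Q)$ and $K_Q^2\leq N_Q\,\sigma(Q)$, that is, $bk^2\leq4uw$ and $ak^2\leq4vs$. Adding these two inequalities, we get $k^2\leq8sw$. Thus $z_Q\in\calD$.

We will prove that for every $Q\in\calT$,
\begin{equation}\label{induction}
\calB(\xi_Q,\eta_Q,z_Q)+2\sum_{R\subseteq Q}\lambda_R\xi_R\eta_R\leq\int_Qf^2\dd\sigma+\int_Qg^2\dd\omega.
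\end{equation}
We use induction on the number of elements of $\calT$ contained in $Q$. Let $Q_1,\ldots,Q_m$ be the maximal elements of $\calT$ which are properly contained in $Q$; we allow $m=0$. These sets are pairwise disjoint, and we assume that \eqref{induction} holds for each of them. Put $E=Q\setminus\bigcup_iQ_i$ and
$$\xi_E=\int_Ef\dd\sigma,\qquad \eta_E=\int_Eg\dd\omega,\qquad z_E=\left(\frac{\sigma(E)}{a},\frac{\omega(E)}{b},0,0,0\right).$$

On $Q$ we have $T_Q\sigma=\lambda_Q\sigma(Q)+\sum_iT_{Q_i}\sigma$, and the functions $T_{Q_i}\sigma$ have disjoint supports. The same is true with $\omega$ in place of $\sigma$. Writing $K=\sum_iK_{Q_i}$, we therefore obtain
\begin{align*}
K_Q&=K+\lambda_Q\,\sigma(Q)\omega(Q),\\
M_Q&=\sum_iM_{Q_i}+2\lambda_Q\,\sigma(Q)K+\lambda_Q^2\,\sigma(Q)^2\omega(Q),\\
N_Q&=\sum_iN_{Q_i}+2\lambda_Q\,\omega(Q)K+\lambda_Q^2\,\omega(Q)^2\sigma(Q).
\end{align*}
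Comparing this with \eqref{flow} and \eqref{state}, we see that
$$z_Q=z^{\lambda_Q},\qquad\mbox{where}\quad z=z_E+\sum_iz_{Q_i}.$$
Hence properties 3$^\circ$ and 2$^\circ$ give
\begin{align*}
\calB(\xi_Q,\eta_Q,z_Q)+2\lambda_Q\xi_Q\eta_Q&\leq\calB(\xi_Q,\eta_Q,z)\\
&\leq\calB(\xi_E,\eta_E,z_E)+\sum_i\calB(\xi_{Q_i},\eta_{Q_i},z_{Q_i}).
\end{align*}
By 1$^\circ$ and the Cauchy--Schwarz inequality,
$$\calB(\xi_E,\eta_E,z_E)\leq\frac{\xi_E^2}{\sigma(E)}+\frac{\eta_E^2}{\omega(E)}\leq\int_Ef^2\dd\sigma+\int_Eg^2\dd\omega.$$
Combining the last two displays with the induction hypothesis, we get \eqref{induction}.

Finally, we sum \eqref{induction} over the maximal elements of $\calT$, which are pairwise disjoint, and use $\calB\geq0$. This yields \eqref{wewant}. \qed

\begin{remark}\label{filtered}
The same function handles the martingale operators studied in \cite{TT}. Consider a probability space with a filtration $(\mathcal F_n)_{n\geq0}$ and the conditional expectations $\E_n$. Let $\sigma$, $\omega$ be positive integrable weights, let $(\lambda_n)_{n\geq0}$ be a nonnegative adapted sequence, and put $T_nh=\sum_{j\geq n}\lambda_j\E_jh$. If
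$$\E_n\big((T_n\sigma)^2\omega\big)\leq L^2\,\E_n\sigma,\qquad \E_n\big((T_n\omega)^2\sigma\big)\leq L_*^2\,\E_n\omega\qquad\mbox{for all }n,$$
then the map $f\mapsto T_0(f\sigma)$ satisfies \eqref{mainin}.

Indeed, normalize as above and assume that $\lambda_n=0$ for $n>m$. Let $\xi_n=\E_n(f\sigma)$ and $\eta_n=\E_n(g\omega)$, and define $z_n$ by \eqref{state}, with all integrals over $Q$ replaced by conditional expectations $\E_n$. Then $z_n\in\calD$ and $z_n=(\E_nz_{n+1})^{\lambda_n}$. Since $\calB$ is a supremum of countably many linear functions, 3$^\circ$ and Jensen's inequality give
$$\calB(\xi_n,\eta_n,z_n)+2\lambda_n\xi_n\eta_n\leq\E_n\calB(\xi_{n+1},\eta_{n+1},z_{n+1}).$$
It remains to integrate, sum over $n\leq m$ and apply 1$^\circ$.
\end{remark}

\subsection{Sharpness}
The examples are built from power-type extremals, as in Hardy's inequality. We place them on a Cantor-like family of intervals; the branching of this family makes the global testing constants close to the local ones.

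Fix $L,\,L_*>0$ and put
$$\alpha=\frac{2L_*}{L\sqrt{L^2+L_*^2}},\qquad \beta=\frac{2L}{L_*\sqrt{L^2+L_*^2}}.$$
These numbers are chosen so that
\begin{equation}\label{alphabeta}
\frac{4}{\alpha(\alpha+\beta)}=L^2,\qquad \frac{4}{\beta(\alpha+\beta)}=L_*^2,\qquad \frac{4}{\sqrt{\alpha\beta}}=2\sqrt{L^2+L_*^2}.
\end{equation}
Let $\e>0$ be a small parameter, and set $\mu=e^{-\alpha\e/2}$ and $\nu=e^{-\beta\e/2}$.

Let $\calS_0=\{[0,1)\}$. Given $\calS_n$, let $\calS_{n+1}$ consist of the two leftmost quarters of each interval in $\calS_n$. Then $\calS_n$ is a family of $2^n$ disjoint dyadic intervals. We denote its union by $\Omega_n$, and we put $\calS=\bigcup_n\calS_n$. The sets $\Omega_n$ decrease to a set of Lebesgue measure zero. Let $\sigma$ and $\omega$ be the absolutely continuous measures on $[0,1)$ whose densities are constant on each $\Omega_n\setminus\Omega_{n+1}$ and which satisfy
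$$\sigma(\Omega_n)=\mu^{2n},\qquad \omega(\Omega_n)=\nu^{2n},\qquad n=0,\,1,\,2,\,\ldots.$$
For $I\in\calS_n$ we then have $\sigma(I)=2^{-n}\mu^{2n}$ and $\omega(I)=2^{-n}\nu^{2n}$. Finally, define
$$\lambda_I=\frac{\e}{\sqrt{\sigma(I)\omega(I)}}=\e\,2^n(\mu\nu)^{-n}\qquad\mbox{for }I\in\calS_n,$$
and let $\lambda_Q=0$ for all other dyadic intervals $Q$. The testing constants of this operator are estimated in terms of
$$L(\e)^2=\frac{\e^2(1+\mu\nu)}{(1-\mu^2)(1-\mu\nu)},\qquad L_*(\e)^2=\frac{\e^2(1+\mu\nu)}{(1-\nu^2)(1-\mu\nu)}.$$

\begin{lemma}\label{testing}
The global conditions \eqref{global} hold for all dyadic intervals $Q\subseteq[0,1)$, with the constants $L(\e)+4\e$ and $L_*(\e)+4\e$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to check the first condition. If $I\in\calS_n$, then
$$T_I\sigma=\e\sum_{j\geq n}(\mu/\nu)^j\chi_{I\cap\Omega_j},\qquad \omega(I\cap\Omega_j)=2^{-n}\nu^{2j}\quad(j\geq n).$$
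Consequently,
\begin{align*}
\int_I(T_I\sigma)^2\dd\omega&=\e^22^{-n}\sum_{i,\,j\geq n}(\mu/\nu)^{i+j}\,\nu^{2\max\{i,j\}}\\
&=\e^22^{-n}\sum_{i\geq n}\mu^{2i}\Big(1+2\sum_{l\geq1}(\mu\nu)^l\Big)=L(\e)^2\sigma(I).
\end{align*}
Now let $Q\subseteq[0,1)$ be an arbitrary dyadic interval. We have
\begin{equation}\label{split}
T(\chi_Q\sigma)=T_Q\sigma+\sigma(Q)\sum_{I\in\calS,\,I\supsetneq Q}\lambda_I\chi_I.
\end{equation}
The function $T_Q\sigma$ is the sum of the functions $T_I\sigma$ over the maximal intervals $I\in\calS$ contained in $Q$. These intervals are disjoint, so the preceding computation gives $\|T_Q\sigma\|_{L^2(\omega)}\leq L(\e)\sigma(Q)^{1/2}$.

If the sum in \eqref{split} is nonempty, its intervals form a chain $I_0\supset I_1\supset\cdots\supset I_n$ with $I_j\in\calS_j$. We have $\sigma(I_j)\geq2^{n-j}\sigma(I_n)\geq2^{n-j}\sigma(Q)$ and $\|\lambda_{I_j}\chi_{I_j}\|_{L^2(\omega)}=\e\,\sigma(I_j)^{-1/2}$. Hence the norm of the second term in \eqref{split} is at most
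$$\e\,\sigma(Q)^{1/2}\sum_{j=0}^n2^{-(n-j)/2}\leq4\e\,\sigma(Q)^{1/2}.\qedhere$$
\end{proof}

It remains to estimate $\|T\|$ from below. Fix $r\in(0,1)$ and consider the functions
$$f=(r/\mu)^n,\qquad g=(r/\nu)^n\qquad\mbox{on }\Omega_n\setminus\Omega_{n+1},\quad n=0,\,1,\,2,\,\ldots.$$
Summing geometric series, we find that
$$\|f\|_{L^2(\sigma)}^2=\frac{1-\mu^2}{1-r^2},\qquad \|g\|_{L^2(\omega)}^2=\frac{1-\nu^2}{1-r^2},$$
and, for $I\in\calS_n$,
$$\int_If\dd\sigma=2^{-n}\,\frac{(1-\mu^2)(r\mu)^n}{1-r\mu},\qquad \int_Ig\dd\omega=2^{-n}\,\frac{(1-\nu^2)(r\nu)^n}{1-r\nu}.$$
Since $\calS_n$ has $2^n$ elements, it follows that
$$\sum_{I\in\calS}\lambda_I\int_If\dd\sigma\int_Ig\dd\omega=\frac{\e(1-\mu^2)(1-\nu^2)}{(1-r\mu)(1-r\nu)(1-r^2)}.$$
We divide this by $\|f\|_{L^2(\sigma)}\|g\|_{L^2(\omega)}$ and let $r\uparrow1$. By \eqref{bilinear}, we obtain
\begin{equation}\label{lower}
\|T\|\geq\e\left(\frac{(1+\mu)(1+\nu)}{(1-\mu)(1-\nu)}\right)^{1/2}.
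\end{equation}

Now let $\e\to0$. We have
$$\frac{1-\mu}{\e}\to\frac\alpha2,\qquad \frac{1-\nu}{\e}\to\frac\beta2,\qquad \frac{1-\mu\nu}{\e}\to\frac{\alpha+\beta}{2}.$$
Therefore, by \eqref{alphabeta}, $L(\e)\to L$, $L_*(\e)\to L_*$, and the right-hand side of \eqref{lower} tends to $2\sqrt{L^2+L_*^2}$. Multiply all the coefficients $\lambda_Q$ by
$$\min\left\{\frac{L}{L(\e)+4\e},\ \frac{L_*}{L_*(\e)+4\e}\right\},$$
a factor which tends to $1$. By Lemma \ref{testing}, the resulting operator satisfies \eqref{global} with the constants $L$ and $L_*$. Its norm exceeds any given $c<2\sqrt{L^2+L_*^2}$ once $\e$ is small enough. This completes the proof of Theorem \ref{mainthm}. \qed

\end{document}
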